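\documentclass{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\co}{\colon}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Lin{\operatorname{Lin}}
\newcommand\Span{\operatorname{span}}
\newcommand\U{\mathcal U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{tprime}{Theorem \ref{t:main}$'$}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A local ellipsoid characterization]
{A short proof of Ivanov's local ellipsoid characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of S.~Ivanov: if an open family of planes
through an interior point cuts a smooth strictly convex body in linearly
equivalent figures, then the body agrees with an ellipsoid near each of these planes.

In dimension three, counting equations shows that almost every section in the
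family has two independent infinitesimal isometric deformations.
Some combination of the two has rank one, and this forces the third derivative
of the squared norm to vanish. The proof uses only calculus and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following
result of Ivanov \cite[Theorem~1]{I18}.

\begin{theorem}\label{t:main}
Let $n\ge3$, let $B\subset\R^n$ be a smooth strictly convex body having $0$
as an interior point, and let $H\in\Gr_2(\R^n)$.
If $B\cap H'$ is linearly equivalent to $B\cap H$ for all
$H'\in\Gr_2(\R^n)$ close enough to $H$, then some ellipsoid with center~$0$
agrees with $B$ in a neighborhood of $H$.
In particular, $B\cap H$ is an ellipse with center~$0$.
\end{theorem}

The terminology is that of \cite{I18}. Thus $\Gr_2(V)$ is the manifold of
two-dimensional linear subspaces of $V$, which we call \emph{planes}.
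A body is \emph{smooth and strictly convex} if its boundary is a $C^\infty$
hypersurface with definite second fundamental form. Two sections are
\emph{linearly equivalent} if one is the image of the other under a linear
isomorphism of their planes.

\begin{remark}
The case where the hypothesis holds for all planes is a theorem of
Auerbach, Mazur and Ulam \cite{AMU}. It is the first case of Banach's problem
on normed spaces whose $k$-dimensional subspaces are all isometric.
Gromov \cite{Gro67} solved that problem for even $k$, and a recent preprint of
Lu and Yang \cite{LY} treats all odd~$k$. These arguments use the topology of the
whole family of subspaces and do not yield Theorem~\ref{t:main}.
\end{remark}

\begin{remark}\label{r:IMN}
Ivanov, Mamaev and Nordskova \cite{IMN23,IMN25} extended Theorem~\ref{t:main}
to arbitrary convex bodies, where cylinders must be allowed in the conclusion,
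and to three-dimensional sections. We do not reprove these extensions.
\end{remark}

It is convenient to pass from $B$ to its gauge. A \emph{Banach-Minkowski norm}
on a finite-dimensional real vector space $V$ is a positively 1-homogeneous
function $\Phi$, positive and smooth on $V\setminus\{0\}$, such that $\Phi^2$
has positive definite Hessian at every nonzero point. We do not assume that
$\Phi(-x)=\Phi(x)$. The unit balls of such norms are exactly the smooth strictly
convex bodies with $0$ in the interior. All isometries below are linear.
We prove the theorem in the following stronger form, which is
\cite[Theorem~1$'$]{I18}.

\begin{tprime}
Let $\Phi$ be a Banach-Minkowski norm on $V$, $\dim V\ge3$, and let
$\U\subset\Gr_2(V)$ be a nonempty connected open set of planes that are pairwise
isometric with respect to $\Phi$. Then there is an inner product $g$ on $V$ such that
$\Phi(x)^2=g(x,x)$ whenever $x\in H\in\U$.
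\end{tprime}

\subsection*{Earlier proofs}
Let $\dim V=3$. We say that $H\in\Gr_2(V)$ is a \emph{shadow plane} if
there is a nonzero vector $\tau\in V$ such that
\begin{equation}\label{e:shadow}
 d_x\Phi(\tau)=0 \qquad\text{for all } x\in H\setminus\{0\}.
\end{equation}
This means that light rays parallel to $\tau$ graze the unit sphere along its
section by~$H$.

The proof in \cite{I18} first assumes that the sections are not ellipses, so that
their symmetry groups are discrete, and constructs a smooth family of
isometries between them. The derivative of this family gives a quadratic
vector field, whose analysis shows that all planes in $\U$ are shadow planes.
A local form of the fundamental theorem of projective geometry then implies that
the sections are ellipses after all. A separate argument assembles the
ellipses into an ellipsoid. The proof in \cite{IMN23,IMN25} has the same main
stages, with limiting arguments in place of smoothness.

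We keep two things from \cite[\S3]{I18}: the linearized isometry equation
\eqref{e:T}, and shadow planes as the intermediate goal. The new point is that
a single solution of \eqref{e:T} of rank one makes $H$ a shadow plane,
and that any two-dimensional space of solutions contains such a solution.
To find it we use the fact that an odd function has a zero; the same fact serves in
\cite[\S3]{I18} and, with a determinant, in \cite[\S3]{IMN23} to factor a
quadratic vector field. Since only the dimension of the solution space matters,
a count of equations replaces the smooth family of isometries. No symmetry
groups or vector fields are needed, and ellipses are not a separate case.

To finish, we differentiate \eqref{e:shadow} twice and find that the third
derivative of $\Phi^2$ (the Cartan tensor, up to a factor) vanishes.
This produces the ellipsoid directly, without projective geometry or the
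assembling of ellipses. The result of this step is known: it is the local
Blaschke--Kakutani characterization, see Calvert \cite{Cal} and \cite{I18,IMN25}.
The idea of recognizing a quadric by the vanishing of a cubic form
is classical in affine differential geometry, where it goes back to Maschke,
Pick, Berwald and Blaschke, see \cite{Bl}. For a recent local result on
flat shadow boundaries see \cite{Zaw}.

In Section~\ref{sec:sections} we obtain the shadow planes, and in
Section~\ref{sec:shadow} we deduce the two theorems. None of the works cited
above is used in the proofs.

\section{Deformations of sections}
\label{sec:sections}

Throughout this section $\Phi$ is a Banach-Minkowski norm on a
three-dimensional space~$V$. Our goal is the following proposition.

\begin{prop}\label{p:shadow}
If $\U\subset\Gr_2(V)$ is a nonempty open set of pairwise isometric planes,
then every $H\in\U$ is a shadow plane.
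\end{prop}

Write $\Lin(X,Y)$ for the space of linear maps $X\to Y$. For $H\in\Gr_2(V)$ let
$T_H\subset\Lin(H,V)$ be the linear subspace of all $A$ such that
\begin{equation}\label{e:T}
 d_x\Phi(Ax)=0 \qquad\text{for all } x\in H\setminus\{0\}.
\end{equation}
In other words, $A\in T_H$ if the deformation $x\mapsto x+tAx$ of $H$ preserves
the norm to first order in~$t$.

\begin{lemma}\label{l:count}
Under the hypothesis of Proposition \ref{p:shadow}, we have $\dim T_H\ge2$
for almost every $H\in\U$.
\end{lemma}

\begin{proof}
Fix $E\in\U$. The injective linear maps $E\to V$ form an open subset $M$ of
the six-dimensional space $\Lin(E,V)$. The isometric embeddings $E\to V$ are
the common zeros of the smooth functions
$$
 f_x\co M\to\R, \qquad f_x(L)=\Phi(Lx)-\Phi(x), \qquad x\in E\setminus\{0\}.
$$
Let $Z$ be the set of isometric embeddings $L$ with $\dim T_{L(E)}\le1$.

Take $L\in Z$ and put $H=L(E)$. Every element of $\Lin(E,V)$ can be written
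uniquely as $AL$ with $A\in\Lin(H,V)$, and
$$
 d_Lf_x(AL)=d_{Lx}\Phi(ALx).
$$
Hence the common kernel of the covectors $d_Lf_x$ is $\{AL: A\in T_H\}$.
It has dimension at most one, so some five of these covectors are linearly
independent. By the implicit function theorem, the common zeros of the
corresponding five functions near $L$ form a smooth curve.
This curve contains a neighborhood of $L$ in~$Z$.

Since $Z$ is second countable, it is covered by countably many smooth curves in~$M$.
Its image under the smooth map $L\mapsto L(E)$ from $M$ to the surface $\Gr_2(V)$
therefore has measure zero. As all planes in $\U$ are isometric to $E$,
this image contains every $H\in\U$ with $\dim T_H\le1$.
\end{proof}

\begin{lemma}\label{l:rank}
If $\dim T_H\ge2$, then $H$ is a shadow plane.
\end{lemma}

\begin{proof}
Let $A_1,A_2\in T_H$ be linearly independent. The function
$x\mapsto\det(x,A_1x,A_2x)$, computed in any basis of $V$, is continuous and odd
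on the connected set $H\setminus\{0\}$, so it vanishes at some $v\ne0$.
Thus there is a nontrivial relation
$$
 a_0v+a_1A_1v+a_2A_2v=0 .
$$
Apply $d_v\Phi$ to it. By \eqref{e:T} and Euler's identity
$d_v\Phi(v)=\Phi(v)>0$, we get $a_0=0$.
So $A=a_1A_1+a_2A_2$ is a nonzero element of $T_H$ with $Av=0$.
It has rank one, that is, $Ax=h(x)\tau$ for some nonzero $h\in H^*$ and
$\tau\in V$. Now \eqref{e:T} reads $h(x)\,d_x\Phi(\tau)=0$.
This gives $d_x\Phi(\tau)=0$ off the line $\ker h$, and by continuity on
all of $H\setminus\{0\}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:shadow}]
By the two lemmas, every $H\in\U$ is a limit of shadow planes $H_i$.
Normalize the corresponding vectors by $\Phi(\tau_i)=1$ and pass to a
subsequence so that $\tau_i\to\tau\ne0$. Every $x\in H\setminus\{0\}$ is a limit
of points $x_i\in H_i\setminus\{0\}$, and
$d_x\Phi(\tau)=\lim d_{x_i}\Phi(\tau_i)=0$.
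\end{proof}

\section{Norms with many shadow planes}
\label{sec:shadow}

For a Banach-Minkowski norm $\Phi$ on $V$ put $F=\frac12\Phi^2$.
We regard the $k$th differential $d^k_vF$ at $v\ne0$ as a symmetric $k$-linear
form on~$V$. Since $F$, $dF$ and $d^2F$ are positively homogeneous of degrees
$2$, $1$ and $0$, Euler's identity gives
\begin{equation}\label{e:euler}
 d_vF(v)=\Phi(v)^2, \qquad d^2_vF(v,\cdot)=d_vF, \qquad d^3_vF(v,\cdot,\cdot)=0 .
\end{equation}

\begin{prop}\label{p:cubic}
Let $\dim V=3$ and let $\U\subset\Gr_2(V)$ be an open set of shadow planes.
Then $d^3_vF=0$ at every nonzero point $v$ of every plane in~$\U$.
\end{prop}

\begin{proof}
Put $g=d^2_vF$ and $C=d^3_vF$. Then $g$ is an inner product on $V$.
Choose a $g$-orthonormal basis $e_1,e_2$ of the $g$-orthogonal complement of $v$
and define
$$
 w=w(\theta)=e_1\cos\theta+e_2\sin\theta, \qquad c(\theta)=C(w,w,w).
$$
Every plane containing $v$ has the form $\Span(v,w(\theta))$, so these planes
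belong to $\U$ for all $\theta$ in some open interval.

For such a $\theta$, let $\tau$ be a vector as in \eqref{e:shadow}
for the plane $\Span(v,w)$. Since $dF=\Phi\,d\Phi$, the function
$t\mapsto d_{v+tw}F(\tau)$ is identically zero. Taking its value and its first two
derivatives at $t=0$ and using \eqref{e:euler}, we obtain
$$
 g(v,\tau)=0, \qquad g(w,\tau)=0, \qquad C(w,w,\tau)=0 .
$$
By the first two equations, $\tau$ is a nonzero multiple of $w'(\theta)$.
The third then gives
$$
 c'(\theta)=3\,C(w,w,w')=0 .
$$

Thus the trigonometric polynomial $c$ is constant on an interval, hence on~$\R$.
But $c(\theta+\pi)=-c(\theta)$, so $c=0$. Every $x\in V$ can be written as
$av+bw(\theta)$, and by \eqref{e:euler} we have $C(x,x,x)=b^3c(\theta)=0$.
As $C$ is symmetric, $C=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}$'$]
Let $\Omega=\bigcup_{H\in\U}H\setminus\{0\}$. The pairs $(v,w)$ that span a plane
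from $\U$ form an open subset of $V\times V$, so $\Omega$ is open.
It is also connected. Indeed, for $H\in\U$ the set $H\setminus\{0\}$ lies in one
component of $\Omega$. All planes close to $H$ meet this open component, so
the component is a locally constant function of $H\in\U$, hence a constant one.

Fix $v\in\Omega$. Given $w$ with $\Span(v,w)\in\U$, choose a three-dimensional
subspace $W\subset V$ containing $v$ and $w$.
Propositions \ref{p:shadow} and \ref{p:cubic}, applied to the norm $\Phi|_W$ and
the open set $\U\cap\Gr_2(W)$, show that $d^3_vF(w,w,w)=0$.
The polynomial $w\mapsto d^3_vF(w,w,w)$ thus vanishes on a nonempty open subset
of $V$, and therefore $d^3_vF=0$.

Since $\Omega$ is open and connected, the inner product $g=d^2_vF$ is the same
for all $v\in\Omega$. By \eqref{e:euler}, $\Phi(v)^2=g(v,v)$ on $\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
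Let $\Phi$ be the norm with unit ball $B$. A linear equivalence of two sections of $B$
is an isometry of their planes, so Theorem \ref{t:main}$'$ applies to a small
connected open neighborhood $\U$ of $H$. The ellipsoid $\{x: g(x,x)\le1\}$
agrees with $B$ on the set $\Omega$ defined above, and also on a small open ball about $0$,
which lies in both bodies. The union of $\Omega$ and this ball is a neighborhood of~$H$.
\end{proof}

\begin{remark}
If $\dim V=3$, any two planes share a line, so $\Omega$ is connected even if
$\U$ is not. This recovers the observation in \cite{I18} that connectedness of $\U$
can be dropped in dimension three.
\end{remark}

\begin{remark}
The proof needs $\Phi$ to be only of class $C^3$ outside the origin,
and $C^1$ is enough for Section~\ref{sec:sections}.
Strict convexity first enters in Proposition~\ref{p:cubic}, where it rules out
the cylinders mentioned in Remark~\ref{r:IMN}.
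\end{remark}

\end{document}
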